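\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}

\title[Stability of periodic waves]{Spectral stability at all amplitudes\\ for the fractional KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every single-lobe periodic traveling wave of the fractional Korteweg--de Vries equation is spectrally stable on the line when the order of dispersion lies between one and two. The amplitude, the period and the Floquet exponent are unrestricted. This extends the stability of Benjamin--Ono and cnoidal waves to the whole family joining the two integrable equations, and the lower bound on the order is sharp. The proof uses neither a formula for the wave nor a small parameter. It rests on inequalities among the Fourier coefficients of the wave, which prevent eigenvalues of opposite Krein signature from colliding.
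\end{abstract}

\maketitle

\section{Introduction}

Our subject is the stability, under localized perturbations, of periodic traveling waves of the fractional Korteweg--de Vries (KdV) equation
\begin{equation}\label{fkdv}
u_t-\Lambda^\alpha u_x+(u^2)_x=0.
\end{equation}
Here $x,t\in\mathbb R$, $u$ is real valued, and $\Lambda^\alpha$ is the Fourier multiplier with symbol $m(\kappa)=|\kappa|^\alpha$. The orders $\alpha=1$ and $\alpha=2$ give the Benjamin--Ono and KdV equations. Both are integrable and have explicit periodic waves. For the orders in between, no Lax pair and no formula for the waves is known.

A traveling wave $u=\phi(x-ct)$ satisfies
\begin{equation}\label{profile}
\Lambda^\alpha\phi+c\phi-\phi^2=\text{constant}.
\end{equation}
We call a $T$-periodic wave \emph{single-lobe} if it is smooth and nonconstant and, after a translation, even and nonincreasing on $[0,T/2]$. These are the waves produced by minimization \cite{BH,HJ,NLP}. For instance, if $1/3<\alpha\le2$, there is one of period $2\pi$ and mean zero for every $c>-1$ \cite[Theorem 1.3]{NLP}. The wave is \emph{spectrally stable} if the $L^2(\mathbb R)$-spectrum of
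\begin{equation}\label{lin}
\partial_x\cL,\qquad \cL=\Lambda^\alpha+c-2\phi,
\end{equation}
lies on the imaginary axis. This involves perturbations of every wavelength. It excludes the modulational instability, which concerns small Floquet exponents, and also instabilities away from the origin of the spectral plane.

\medskip

The two integrable cases are well understood. Bottman and Deconinck \cite{BD} proved that all cnoidal waves are spectrally stable, and Spector and Miloh \cite{SM} treated the Benjamin--Ono equation; see \cite{BdR,CGP} for recent nonlinear results. For other orders, Johnson \cite{J} proved that waves of sufficiently small amplitude are spectrally stable if $\alpha>1$ and unstable if $1/2<\alpha<1$. The small amplitude theory has since been refined in \cite{MR,KD}. The large amplitude stability results of \cite{HJ,HS,NLP} concern perturbations with the period of the wave.

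Bronski and Hur \cite{BH} derived an index that detects modulational instability at any amplitude. They evaluated it for the Benjamin--Ono equation, and their numerical experiments for \eqref{fkdv} indicated an instability setting in near $\alpha=1.025$. Later work on nonlocal equations connected the spectrum near the origin with Whitham's modulation system \cite{CMP} and showed that spectral instability implies nonlinear instability \cite{JLL}. None of these works decides whether a large wave of \eqref{fkdv} is stable when $1<\alpha<2$.

\medskip

Here we settle the question. \emph{For $1\le\alpha\le2$, every single-lobe periodic traveling wave of \eqref{fkdv} is spectrally stable} (Theorem~\ref{main}). We also show that every eigenvalue with a nonzero Floquet exponent has definite Krein signature. Nonlinear stability is not addressed.

\medskip

In Section~\ref{S2} we reduce stability to a count of negative directions for a self-adjoint pencil at three points. In Section~\ref{S3} we carry out the count. We show that $\phi$ is an absolutely monotone function of $\cos x$ and that its Fourier coefficients are submultiplicative. As a result a rank-one modification of $\cL$ becomes a Dirichlet form on the Fourier side. The main difficulty is that the required positivity degenerates as the Floquet exponent tends to zero. We overcome it by deriving one inequality from the shift of Fourier modes and rescaling the even and odd parts of its argument separately. Two elementary estimates are proved in the appendices.

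\section{Abstract framework}\label{S2}

\subsection{Preliminaries}\label{prelim}
Let $\cL$ be the sum of $\Lambda^\alpha$ and a smooth, real, $2\pi$-periodic potential. For a Floquet exponent $\xi\in[0,1]$ let $L^2_\xi$ consist of the functions $v=\sum v_ne^{i(n+\xi)x}$ with $(v_n)\in\ell^2(\mathbb Z)$. We identify $v$ with $(v_n)$ and write $\langle\,,\rangle$ for the inner product.

The operators induced by $\partial_x\cL$ on $\ell^2$ have compact resolvents, which are norm continuous in $\xi$. Hence their eigenvalues depend continuously on $\xi$, and
\begin{equation}\label{bloch}
\operatorname{spec}_{L^2(\mathbb R)}(\partial_x\cL)=\bigcup_{0\le\xi<1}\operatorname{spec}_{L^2_\xi}(\partial_x\cL);
\end{equation}
compare \cite[Proposition 3.1]{J}. For $0<\xi<1$ the operator $D=-i\partial_x$ is invertible on $L^2_\xi$, and $\partial_x\cL v=i\mu v$ is equivalent to $A(\mu)v=0$, where
\[
A(\mu)=\cL-\mu D^{-1}.
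\]

\subsection{A stability criterion}
Fix $0<\xi<1$.

\begin{assumption}[Negative directions]\label{gap}\rm
Assume that
\begin{itemize}
\item[(G1)] $\cL$ has at least two negative eigenvalues in $L^2_\xi$, counted with multiplicity;
\item[(G2)] there are $\mu_-<0<\mu_+$ such that each of $A(\mu_\pm)$ is positive definite on a subspace of codimension one of the form domain.
\end{itemize}
\end{assumption}

The following is a simple instance of Krein signature counting; see \cite{HK,KM} for the general theory.

\begin{proposition}[Stability criterion]\label{crit}
Under Assumption~\ref{gap} the eigenvalues of $\partial_x\cL$ in $L^2_\xi$ are purely imaginary and semisimple. They have definite Krein signature, that is, $\langle\cL v,v\rangle\ne0$ for every eigenfunction $v$.
\end{proposition}

\begin{proof}
Let $A(\mu)v=0$ with $\mu\in\mathbb C$ and $v\neq0$, and suppose that $\langle D^{-1}v,v\rangle=0$. Let $w\perp D^{-1}v$. Since $A(\mu_\pm)v=(\mu-\mu_\pm)D^{-1}v$, the Gram matrix of $A(\mu_\pm)$ on $v,w$ is $\operatorname{diag}(0,\langle A(\mu_\pm)w,w\rangle)$. By (G2) these forms are not nonpositive on any plane, so $\langle A(\mu_\pm)w,w\rangle\ge0$. But $\cL$ is a convex combination of $A(\mu_\pm)$. Thus $\cL\ge0$ on a subspace of codimension one, contrary to (G1).

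Therefore $\langle D^{-1}v,v\rangle\ne0$, and $\mu=\langle\cL v,v\rangle/\langle D^{-1}v,v\rangle$ is real. A Jordan chain would give $A(\mu)w=D^{-1}v$, which is impossible on pairing with $v$. Finally $\cL$ is positive definite on a subspace of codimension at most two. By (G1) it has no kernel, so $\mu\ne0$.
\end{proof}

\subsection{Ground state representations}
We shall verify (G2) by the discrete form of a classical identity; see \cite{FS}, for instance.

\begin{lemma}\label{picone}
Let $L$ be a real symmetric matrix indexed by a subset of $\mathbb Z^d$, the sum of a bounded operator and a nonnegative diagonal matrix of polynomial growth. Let $z$ be real, rapidly decaying and nowhere zero. For real, finitely supported $v=zf$,
\[
\langle Lv,v\rangle=\sum_n\frac{(Lz)_n}{z_n}v_n^2-\frac12\sum_{n\ne j}L_{nj}z_nz_j(f_n-f_j)^2.
\]
In particular, if $L_{nj}z_nz_j\le0$ for $n\neq j$, then $\langle Lv,v\rangle\ge\sum (Lz)_nv_n^2/z_n$.
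\end{lemma}

The proof is to expand the square. A lower bound with nonnegative weights extends to the complex form domain by density and Fatou's lemma. Hence we take test vectors to be real and finitely supported.

\section{Application: the fractional KdV equation}\label{S3}

\begin{theorem}[Spectral stability]\label{main}
Let $1\le\alpha\le2$ and let $\phi$ be a single-lobe $T$-periodic traveling wave of \eqref{fkdv}. The spectrum of \eqref{lin} is purely imaginary in $L^2(\mathbb R)$ and in $L^2_{per}([0,nT])$ for every integer $n\ge1$. For each nonzero Floquet exponent, all eigenvalues are semisimple and have definite Krein signature.
\end{theorem}

The proof occupies the rest of the paper. Throughout,
\[
\eps=\alpha-1\in[0,1],\qquad R=2^\alpha-2\in[\eps,2\eps].
\]

\subsection{Periodic traveling waves}
By scaling and Galilean invariance we may assume that $\phi$ has period $2\pi$ and mean zero. Write $\phi=\sum a_ne^{inx}$, where $a_{-n}=a_n$ and $a_0=0$, and put $N=\sum a_n^2$. Then \eqref{profile} reads
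\begin{equation}\label{four}
(m(n)+c)a_n=(a*a)_n,\qquad n\ne0.
\end{equation}
For $0\le\rho\le R$ define $\tau=\tau_\rho>0$ and $\gamma=\gamma_\rho$ by
\begin{equation}\label{tau}
\tau(\tau+c-\rho)=N,\qquad \gamma=c+2\tau-2\rho=2N/\tau-c.
\end{equation}
Note that $\tau_\rho$ increases with $\rho$.

The next proof adapts the comparison of angular momentum sectors used for ground states in \cite{FLS}.

\begin{lemma}[Absolute monotonicity]\label{absmon}
Write $\phi(x)=\Phi(\cos x)$. On $[-1,1]$ we have $\Phi'>0$ and $\Phi^{(l)}\ge0$ for all $l\ge2$.
\end{lemma}

\begin{proof}
The function $\Phi=2\sum_{n\ge1}a_nT_n$, where $T_n$ are the Chebyshev polynomials, is smooth, and $\Phi'\ge0$. For $l\ge1$ regard functions of $\cos x$ as zonal functions on the sphere $\mathbb S^{2l+1}$, and let $B_l=l^2-\Delta_{\mathbb S^{2l+1}}$. Differentiating Chebyshev's equation gives $B_lT_n^{(l)}=n^2T_n^{(l)}$. Hence, differentiating \eqref{profile} in the variable $\cos x$,
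\begin{equation}\label{sphere}
\cL_l\Phi^{(l)}=\sum_{0<i<l}\binom li\Phi^{(i)}\Phi^{(l-i)},\qquad \cL_l=B_l^{\alpha/2}+c-2\Phi.
\end{equation}
By subordination, $(B_l^{\alpha/2}+\lambda)^{-1}$ has a positive kernel for $\lambda>0$. By the Perron--Frobenius theorem, the lowest eigenvalue of $\cL_l$ is simple with a strictly positive eigenfunction, and $\cL_l^{-1}$ preserves positivity if this eigenvalue is positive. Since $\cL_1\Phi'=0$, we conclude that $\Phi'>0$ and $\cL_1\ge0$.

Multiplication by $\sin^lx$ carries $B_l$ to $-\partial_x^2+l(l-1)/\sin^2x$ on $(0,\pi)$ with Dirichlet conditions. In this picture $B_l\ge B_1+2$ for $l\ge2$. As $s\mapsto s^{\alpha/2}$ is operator monotone, the lowest eigenvalue of $\cL_l$ is positive for $l\geq 2$. The claim follows from \eqref{sphere} by induction.
\end{proof}

Positivity properties of Fourier coefficients were used for co-periodic stability in \cite{AN}, following Albert's work \cite{A} on solitary waves. The properties we need can be derived from the equation itself.

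\begin{lemma}[Fourier coefficients]\label{coef}
For $0\le\rho\le R$ and $\tau=\tau_\rho$,
\begin{itemize}
\item[(F1)] $\tau\ge a_1\ge a_2\ge\cdots>0$;
\item[(F2)] $2a_na_j\le\tau(a_{n-j}+a_{n+j})$ for $n>j\ge1$;
\item[(F3)] $\tau a_{n+j}\le a_na_j$ for $n,j\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to prove (F1) and (F2) for $\rho=0$, and (F3) for $\rho=R$.

The function $\psi=\phi+\tau_0$ solves $(\Lambda^\alpha+\gamma_0)\psi=\psi^2$ with $\gamma_0=\sqrt{c^2+4N}>0$, so $\psi>0$. By Bernstein's theorem \cite[Chapter IV]{W}, a function whose derivatives of all orders are nonnegative on an interval is the sum of its Taylor series at the left endpoint. Thus $\psi$ is a sum of powers $(1+\cos x)^l$ with nonnegative coefficients. Equivalently, for some probability vector $(\pi_l)$,
\[
a_n=\tau_0\sum_{l\ge0}\pi_lb_l(n),\qquad b_l(n)=\prod_{i=0}^{n-1}\frac{(l-i)_+}{l+1+i},\qquad n\ge1.
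\]
This gives (F1), strict positivity following from $(m(n)+\gamma_0)a_n\ge a_1a_{n-1}$.

For $l\ge n$ let $\Pi(y)=\prod_{i=0}^{j-1}(l+y-i)_+/(l-y+1+i)$. Each factor is nonnegative, nondecreasing and convex for $y\le l$, so $\Pi$ is convex there. Since $b_l(n\mp j)=b_l(n)\Pi(\pm n)$ and $b_l(j)=\Pi(0)$, we obtain
\[
b_l(n-j)+b_l(n+j)\ge2b_l(n)b_l(j).
\]
This is trivial for $l<n$. Both factors on the right are nondecreasing in $l$, so Chebyshev's sum inequality gives (F2).

For (F3) let $\tau=\tau_R$ and consider the matrices $K=(a_{n-j})$, $H=(a_{n+j})$ and $E=(a_na_j)$, where $n,j\ge1$. On $\ell^2(\mathbb N^2)$ define
\[
(\mathcal BX)_{nj}=(m(n+j)+c)X_{nj}-(KX+XK)_{nj},\qquad \mathcal B'X=\mathcal BX+\frac{EX+XE}{\tau}.
\]
Splitting the convolution in \eqref{four} gives $(m+c)a=Ka+Ha$ and $\mathcal BH=E$. Lemma~\ref{picone} with $z=H$ shows that $\mathcal B$ is positive definite, hence so is $\mathcal B'\ge\mathcal B$. The off-diagonal entries of $\mathcal B'$ are nonpositive by (F1). Put $F=E-\tau H$. Since $Ha+Fa/\tau=Na/(2\tau)$,
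\[
(\mathcal B'F)_{nj}=\big(m(n+j)-m(n)-m(j)-c-\tau+N/\tau\big)a_na_j.
\]
The bracket equals $m(n+j)-m(n)-m(j)-R$, which is nonnegative because $m$ is convex. Pairing with the negative part $F^-$ of $F$ gives $\langle\mathcal B'F^-,F^-\rangle\le0$. Hence $F\ge0$ entrywise.
\end{proof}

\subsection{Two negative directions}

\begin{lemma}\label{G1}
Condition {\rm(G1)} holds for every $0<\xi<1$.
\end{lemma}

\begin{proof}
Consider the plane of functions $v=\chi\phi'$, where $\chi$ is constant between consecutive points of $\pi\mathbb Z$ and $\chi(x+2\pi)=e^{2\pi i\xi}\chi(x)$. They are Lipschitz. We claim that $\langle\cL v,v\rangle\le0$. For $\alpha=2$ the form vanishes, by $\cL\phi'=0$ and integration by parts.

For $\alpha<2$ write $\Lambda^\alpha=C\int_0^\infty(1-sG_s)s^{\alpha/2-1}ds$, where $G_s=(s-\partial_x^2)^{-1}$ and $C>0$. Since $\cL\phi'=0$,
\[
\langle\cL v,v\rangle=C\int_0^\infty\big(\langle v,\chi G_s\phi'\rangle-\langle G_sv,v\rangle\big)s^{\alpha/2}\,ds.
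\]
The function $G_s\phi'$ is odd and periodic, so it vanishes on $\pi\mathbb Z$. Hence $w=\chi G_s\phi'$ is Lipschitz and $\|w'\|^2+s\|w\|^2=\langle v,w\rangle$. It follows that
\[
\langle G_sv,v\rangle\ge2\langle v,w\rangle-\|w'\|^2-s\|w\|^2=\langle v,w\rangle,
\]
which proves the claim.

If (G1) failed, the plane would contain a nonzero element of $\ker\cL$, which would be smooth. But $\chi$ jumps at some point of $\pi\mathbb Z$, and $\phi''\ne0$ there by Lemma~\ref{absmon}.
\end{proof}

\subsection{Reduction to a Dirichlet form}
From now on indices run over $\mathbb Z\setminus\{0\}$ unless indicated otherwise. For $0\le\rho\le R$ define
\[
(L_\rho v)_n=(m(n)+c)v_n-2\sum_j\Big(a_{n-j}-\frac{a_na_j}{\tau}\Big)v_j,\qquad
V_n=m(n+\xi)-m(n)-\frac\mu{n+\xi}.
\]
Completing the square in the zero mode gives
\[
\langle A(\mu)v,v\rangle+\frac2\tau\Big(\tau v_0+\sum a_nv_n\Big)^2
=\Big(m(\xi)+\gamma+2\rho-\frac\mu\xi\Big)v_0^2+\langle(L_\rho+V)v,v\rangle,
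\]
where the last term omits $v_0$. To produce $\mu_+$ in (G2) it therefore suffices to find $\rho$ and $\mu$ such that
\begin{equation}\label{goal}
0<\mu\le\xi(\gamma+2\rho)\quad\text{and}\quad\langle(L_\rho+V)v,v\rangle\ge\sum\lambda_nv_n^2\quad\text{with all }\lambda_n>0.
\end{equation}

Set $\tilde a_0=\tau$ and $\tilde m(0)=-\rho$, and let $\tilde a=a$ and $\tilde m=m$ elsewhere. For real $\beta$ we have
\begin{align}
L_\rho\big((n+\beta)a_n\big)={}&\beta(\gamma-m(n))a_n,\label{id1}\\
L_\rho\big((n+\beta)\tilde a_{n+1}\big)={}&\big[(n+\beta)m(n)-(n+2\beta-1)\tilde m(n+1)\big]\tilde a_{n+1}\label{id2}\\
&+(1-\beta)(\gamma+2\rho)\tilde a_{n+1}+(2\beta-1)(1+\gamma+2\rho)\frac{a_1}\tau a_n.\notag
\end{align}
Indeed, \eqref{four} and \eqref{tau} say that $(\tilde m+\gamma+2\rho)\tilde a=\tilde a*\tilde a$ on all of $\mathbb Z$. Moreover, whatever the value of $v_0$,
\[
(L_\rho v)_n=(m(n)+\gamma+2\rho)v_n-2(\tilde a*v)_n+\frac2\tau(\tilde a*v)_0\,a_n.
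\]
Both identities now follow from $2\tilde a*(n\tilde a)=n(\tilde a*\tilde a)$.

By (F1) and (F3),
\begin{equation}\label{sign}
C_{nj}:=2nj\,a_na_j\Big(a_{n-j}-\frac{a_na_j}\tau\Big)\ge0\qquad\text{for }n\ne j.
\end{equation}
Thus the inequality of Lemma~\ref{picone} applies to $L_\rho$ and $L_\rho+V$ whenever $z_n$ has the sign of $n$. For $0\le\beta<1$ put
\[
\cE_\beta(f)=\frac12\sum_{n\ne j}C_{nj}\Big(1+\frac\beta n\Big)\Big(1+\frac\beta j\Big)(f_n-f_j)^2\ge0.
\]
For $v_n=(n+\beta)a_nf_n$, Lemma~\ref{picone} and \eqref{id1} give
\begin{equation}\label{rep}
\langle L_\rho v,v\rangle=\cE_\beta(f)+\beta\sum(n+\beta)(\gamma-m(n))a_n^2f_n^2.
\end{equation}

\subsection{Floquet exponents above one half}

\begin{proposition}\label{large}
If $1/2\le\xi<1$, then \eqref{goal} holds with $\rho=0$ and $\mu=\gamma_0\xi$.
\end{proposition}

\begin{proof}
Let $z_n=(n+\xi)((1-\xi)a_n+\xi\tilde a_{n+1})$. It suffices to show that $((L_0+V)z)_n$ has strictly the sign of $n$. With $\omega(\kappa)=\kappa m(\kappa)$, \eqref{id1} and \eqref{id2} give
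\begin{equation}\label{two}
((L_0+V)z)_n=\big[(1-\xi)g_0\tilde a_n+\xi g_1\tilde a_{n+1}\big]+\xi(2\xi-1)\Big[(1+\gamma)\frac{a_1}\tau a_n-\gamma\tilde a_{n+1}\Big],
\end{equation}
where
\[
g_0=\omega(n+\xi)-(n+2\xi)m(n),\qquad g_1=\omega(n+\xi)-(n+2\xi-1)m(n+1).
\]
The second bracket is nonnegative for $n>0$ by (F3). It is nonpositive for $n<0$ by (F1) and $(1+\gamma)a_1=(\tilde a*\tilde a)_1\le(\tilde a*\tilde a)_0=\gamma\tau$.

The first bracket changes sign under $(n,\xi)\mapsto(-1-n,1-\xi)$. So we need only show that it is positive for $n\ge0$ and $0<\xi<1$. There $g_0\ge0$ by convexity and $\tilde a_n\ge\tilde a_{n+1}$. It remains to check the positivity of
\[
(1-\xi)g_0+\xi g_1=\omega(n+\xi)-(1-\xi)\omega(n)-\xi\omega(n+1)+2\xi(1-\xi)(m(n+1)-m(n)).
\]
For $n=0$ this is at least $\xi(1-\xi)^2$. For $n\ge1$ it follows from the error formula for linear interpolation, since on $(n,n+1)$
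\[
\omega''<3\alpha(n+1)^\eps\le2\alpha(n^\eps+(n+1)^\eps)\le4(m(n+1)-m(n)).
\]
The last step uses the concavity of $m'$.
\end{proof}

\subsection{Shift and Hardy inequalities}
For small $\xi$, the form in \eqref{goal} is of size $\xi^2$ at the translation mode $na_n$, so a test sequence $z$ would have to be exact to first order in $\xi$. We compare quadratic forms instead. For the rest of the paper
\[
\rho=\eps/2,\qquad e_n=\frac32-\frac1{4n^2},
\]
and $\tau,\gamma,\cE_\beta$ refer to this value of $\rho$.

\begin{lemma}[Shift inequality]\label{shift}
For all $f$,
\[
\cE_{1/2}(f)+\eps\sum m(n)(n+e_n)a_n^2f_n^2\ge0.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{picone} with $z_n=(n+\frac12)\tilde a_{n+1}$, and use \eqref{id2} and \eqref{rep} with $\beta=\frac12$. The terms in $\gamma$ cancel, leaving
\[
\cE_{1/2}(f)+\sum(n+\tfrac12)(\eta_n-\tfrac\eps2)a_n^2f_n^2\ge0,\qquad\eta_n=n\tilde m(n+1)-(n+1)m(n).
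\]
We must show that
\[
(n+\tfrac12)(\eta_n-\tfrac\eps2)\le\eps|n|^{\eps-1}(n+\tfrac12)(n^2+n-\tfrac12),
\]
since the right side equals $\eps m(n)(n+e_n)$. For $n\ge1$ this follows from $n^{\eps-1}\le1$ and
\[
\eta_n=n(n+1)((n+1)^\eps-n^\eps)\le\eps(n+1)n^\eps.
\]
For $n=-1$ it reads $0\le\eps/4$. For $n=-j\le-2$ the binomial series gives
\[
\eta_n=j(j-1)(j^\eps-(j-1)^\eps)\ge\eps(j-1)j^\eps+\tfrac\eps2(1-\eps)(j-1)j^{\eps-1},
\]
and we conclude by $(1-\eps)(j-1)\ge j^{1-\eps}-1$.
\end{proof}

Next we need a lower bound on even sequences. Put
\[
r=a_1/\tau_R,\qquad w=1+c,\qquad M=1+R,\qquad y=\tau_R-M,\qquad\delta=\gamma-\gamma_R\ge0.
\]
Then $N=\tau_R(w+y)$ and $\gamma_R=1+w+2y$. By \eqref{four} and (F3),
\begin{equation}\label{first}
0<wa_1=2\sum_{j\ge1}a_ja_{j+1}\le rN.
\end{equation}
Hence $w>0$, $y\ge0$ and $\gamma>1$. Define
\[
S_0=1-\frac1\gamma\in(0,1),\qquad\Theta=\frac{8S_0^2}{16-9S_0^2}<\frac87.
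\]

\begin{lemma}[Hardy inequality]\label{hardy}
For every odd sequence $Q$,
\[
\cE_0(Q)\ge\eps\Theta\sum m(n)e_na_n^2Q_n^2.
\]
\end{lemma}

\begin{proof}
We may assume $\eps>0$. By \eqref{rep}, $\cE_0(Q)=\langle L_\rho v,v\rangle$ for the even sequence $v_n=na_nQ_n$. On even sequences $L_\rho$ is a matrix indexed by $\mathbb N$, whose off-diagonal entries are nonpositive by (F2). Let $z$ be even, with $z_n=r(n-1)a_{n-1}+a_n$ for $n\ge1$. By Lemma~\ref{picone} it suffices to prove
\begin{equation}\label{hz}
(L_\rho z)_n\ge\eps\Theta n^{\eps-1}e_nz_n,\qquad n\ge1.
\end{equation}

\emph{Step 1: applying the operator.} Reflecting \eqref{id2} with $\beta=1$ gives
\[
L_R\big((n-1)a_{n-1}\big)=(n-1)(m(n)-m(n-1))a_{n-1}-(w+2\tau_R)ra_n.
\]
Replacing $(n-1)a_{n-1}$ by its even extension from $n\ge1$ increases it at negative indices. By (F3) this can only increase the left side at $n\ge1$. Moreover $L_\rho z=L_Rz+(\delta/N)\langle a,z\rangle a$, and $\langle a,z\rangle\ge N+rwa_1$ by \eqref{first}. Together with $L_Ra=(\gamma_R-m)a$, this yields
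\begin{equation}\label{Lz}
(L_\rho z)_n\ge r(n-1)(m(n)-m(n-1))a_{n-1}+(1+h-m(n))a_n,
\end{equation}
where
\[
h=\gamma-1-r^2\Big(w+2\tau_R-\frac{w\delta}{w+y}\Big).
\]

\emph{Step 2: $h\ge\eps\Theta2^\eps e_2$.} Let $d=2R-\eps$ and $Z=w+2y+\delta/2$. By \eqref{tau},
\[
\delta=d-2(\tau_R-\tau)\quad\text{and}\quad\delta\tau_R=(\gamma+c)(\tau_R-\tau).
\]
Eliminating $\tau$ gives $\delta(M+Z)=d(Z-y)$. Since $d\le M\le3$, we have $\delta\le\min(d,Z)$. Expanding $\sum_{j\ge1}(ra_j-a_{j+1})^2\ge0$ with \eqref{first} gives $r^2\le(w+y)/(2M+w+y)$. Therefore
\[
h\ge\delta+\frac{2My+w\delta}{2M+w+y}\ge\frac d{M+Z}\Big(Z+\frac{(w+2y)Z-y(2w+y)}{2M+w+y}\Big).
\]
Let $s=w+2y$, so that $\gamma-1=Z+\delta/2=s+\delta$. Then $3y(2w+y)\le s^2\le sZ$ and $s\ge(\gamma-1)/3$. Also
\[
\frac Z{M+Z}\ge\frac{\gamma-1}{M+Z+d/2}\ge\frac{\gamma-1}{\gamma+7/2}=\frac{2S_0}{9-7S_0}.
\]
Consequently
\[
\frac hd\ge\frac{2S_0}{9-7S_0}\Big(1+\frac{2s}{3(6+s)}\Big)\ge\frac{23}{24}\Theta.
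\]
To see the last inequality when $S_0\le3/4$, bound the bracket below by $1$ and use $107S_0^2-207S_0+96\ge0$. When $S_0\ge3/4$ we have $s\ge1$, the bracket is at least $23/21$, and the inequality reduces to $(1-S_0)(32-31S_0)\ge0$.

Finally $d-\frac32\eps2^\eps=2^\eps(4-\frac32\eps)-4-\eps$ is concave on $[0,1]$ and vanishes at both ends. Thus $d\ge\frac32\eps2^\eps$. As $e_2=23/16$, the step is complete.

\emph{Step 3: conclusion.} For $n\ge2$ we have $ra_{n-1}\ge a_n$ by (F3), and
\[
m(n)-m(n-1)\ge2\eps\ge\eps\Theta n^{\eps-1}e_n.
\]
So \eqref{hz} follows from \eqref{Lz} provided that
\[
\big[(n-2)m(n)-(n-1)m(n-1)+1\big]+h\ge\eps\Theta n^\eps e_n.
\]
For $n=1,2$ the bracket vanishes and Step 2 applies. For $n\ge3$ the bracket is $(n-1)(n-2)$ times the divided difference of $m$ at $1,n-1,n$. It is therefore at least $\frac13\alpha\eps(n-2)n^\eps$. On the other hand, $(n/2)^\eps\le1+\eps(n-2)/2$ gives
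\[
1-(2/n)^\eps\le(n-2)\frac\eps{2+\eps}\le(n-2)\frac\alpha6.
\]
Hence
\[
\Theta(n^\eps e_n-2^\eps e_2)\le\frac87\Big(\frac{23}{96}\alpha+\frac5{144}\Big)(n-2)n^\eps\le\frac\alpha3(n-2)n^\eps,
\]
and Step 2 finishes the proof.
\end{proof}

\subsection{Floquet exponents below one half}
Let $0<\xi\le1/2$ and set
\begin{equation}\label{par}
\begin{gathered}
q=4\xi^2,\qquad S=\max\Big\{2\xi,\,1-\frac{1-q}\gamma\Big\},\qquad k=1+\eps(1-S),\\
\beta=k\xi,\qquad\mu=\xi(k\gamma+\eps q).
\end{gathered}
\end{equation}
Then $2\xi\le S\le1$, $\beta\le1/2$ and $(k-1)\gamma\le\eps(1-q)$. In particular $0<\mu\le\xi(\gamma+2\rho)$. The next two lemmas are elementary and are proved in the appendices.

\begin{lemma}[Diagonal terms]\label{diag}
For every $n\ne0$,
\begin{multline*}
(n+\beta)^2(m(n+\xi)-m(n))-\beta(n+\beta)m(n)-\eps\xi^2\frac{n+\beta}{n+\xi}(k+4\xi n)\\
>\eps\,m(n)(S\xi n+2\xi^2e_n).
\end{multline*}
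\end{lemma}

\begin{lemma}[Off-diagonal terms]\label{edge}
Let $p=(1-S)/S$ and $\nu=1-q(1+p^2)-\frac9{16}(S^2-q)$. For $P$ even and $Q$ odd,
\[
\cE_\beta(P+Q)\ge\tfrac12\cE_{1/2}(2\xi P+SQ)+\nu\,\cE_0(Q).
\]
\end{lemma}

\begin{proposition}\label{small}
If $0<\xi\le1/2$, then \eqref{goal} holds with $\rho=\eps/2$ and $\mu$ as in \eqref{par}.
\end{proposition}

\begin{proof}
Write $v_n=(n+\beta)a_nf_n$. By \eqref{rep}, $\langle(L_\rho+V)v,v\rangle=\cE_\beta(f)+\sum U_na_n^2f_n^2$, where
\[
U_n=(n+\beta)^2(m(n+\xi)-m(n))-\beta(n+\beta)m(n)-\frac{n+\beta}{n+\xi}\big[\beta(\beta-\xi)\gamma+\eps q\xi(n+\beta)\big].
\]
The square bracket is at most $\eps\xi^2(k+4\xi n)$, and its prefactor $(n+\beta)/(n+\xi)$ is positive. As the inequality in Lemma~\ref{diag} is strict, it suffices to show that
\[
\mathcal Q:=\cE_\beta(f)+\eps\sum m(n)(S\xi n+2\xi^2e_n)a_n^2f_n^2\ge0.
\]
Split $f=P+Q$ into its even and odd parts, so that
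\[
\mathcal Q=\cE_\beta(P+Q)+\eps\sum m(n)a_n^2\big(2S\xi nP_nQ_n+2\xi^2e_n(P_n^2+Q_n^2)\big).
\]
Lemma~\ref{shift}, applied to $2\xi P+SQ$, states that
\[
0\le\tfrac12\cE_{1/2}(2\xi P+SQ)+\eps\sum m(n)a_n^2\big(2S\xi nP_nQ_n+e_n(2\xi^2P_n^2+\tfrac12S^2Q_n^2)\big).
\]
Subtracting and using Lemma~\ref{edge}, we obtain
\[
\mathcal Q\ge\nu\,\cE_0(Q)-\frac{S^2-q}2\,\eps\sum m(n)e_na_n^2Q_n^2.
\]
By Lemma~\ref{hardy} it remains to check that $\nu\ge(S^2-q)/(2\Theta)$.

If $S=2\xi$, the right side vanishes and $\nu=2S(1-S)\ge0$. Otherwise $q<1$ and $S=S_0+q(1-S_0)$. Then
\[
S^2-q=(1-q)\big(S_0^2-q(1-S_0)^2\big),\qquad\frac{1-S_0}{S_0}=\frac{1-S}{S-q}\ge\frac p{1-q}.
\]
Thus $(S^2-q)/S_0^2\le1-q-qp^2$. Since $1/(2\Theta)=S_0^{-2}-9/16$, this is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<\xi<1$. Lemma~\ref{G1} gives (G1). Propositions~\ref{large} and~\ref{small} give $\mu_+=\mu_+(\xi)$ in (G2). Complex conjugation maps $L^2_{1-\xi}$ onto $L^2_\xi$ and turns $A(\mu)$ into $A(-\mu)$, so we may take $\mu_-=-\mu_+(1-\xi)$. Proposition~\ref{crit} proves the assertions for nonzero Floquet exponents.

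By continuity the eigenvalues at $\xi=0$ are purely imaginary too. The assertion on the line follows from \eqref{bloch}. The periodic one follows because $L^2_{per}([0,2\pi n])$ is the direct sum of the spaces $L^2_{j/n}$, $0\le j<n$.
\end{proof}

\begin{remark}[The range of $\alpha$]\rm
The theorem fails for every $1/2<\alpha<1$, where small waves are unstable \cite{J}. We make no claim for $\alpha>2$, where the positivity used in Lemmas~\ref{absmon} and~\ref{G1} is lost.
\end{remark}

\begin{remark}[Numerical experiments]\rm
The instability reported in \cite[Section 4]{BH} was found along a branch continued numerically from a Benjamin--Ono wave, for $\alpha$ between about $1.025$ and $1.17$. Theorem~\ref{main} shows that no single-lobe wave has such an instability.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{diag}}
We use $\eps S=\alpha-k$ and $0\le k-1\le\eps(1-2\xi)$. The latter implies $2\alpha-k-1\ge\eps(1+2\xi)$.

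Let $x=\xi/n$. By Taylor's theorem, $(1+x)^\alpha\ge1+\alpha x+bx^2$, where $b=\alpha\eps/2$ for $n<0$ and $b=\eps^2$ for $n>0$. In the second case we used $(1+x)^{\eps-1}\ge\alpha/2$ on $[0,\frac12]$ and $\alpha^2\ge4\eps$. The difference of the two sides in the lemma, divided by $\xi^2m(n)$, is therefore at least $I+(k-1)J$, where
\begin{align*}
I&=1-\eps+\alpha x+b(1+x)^2-\frac{\eps(1+4\xi n)}{m(n)}+\frac\eps{2n^2},\\
J&=2\alpha-k-1+\alpha(k+1)x+bx(2+(k+1)x)-\frac\eps{m(n)}\Big(1+\frac{kx+4\xi^2}{1+x}\Big).
\end{align*}

\emph{Positive $n$.} Here $J\ge\eps+\alpha(k+1)x-\eps(1+(k+2)x)\ge0$. The quantity $I-bx^2$ is affine in $\xi$, so it suffices to examine it at the endpoints. At $\xi=0$ it is at least $1-\frac32\eps+\eps^2>0$. At $\xi=\frac12$, using $n^{-\eps}\le1-\eps+\eps/n$, it is at least
\[
1-3\eps+3\eps^2+\frac{1-\eps}{2n}+\frac{\eps(1-2\eps)}{2n^2}\ge\min\{1-3\eps+3\eps^2,\ 1-\tfrac52\eps+2\eps^2\}>0.
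\]

\emph{Negative $n$.} We have $|n|/m(n)\ge1/|n|$ and $1/m(n)-1/(2n^2)\le\frac12$, and also $\alpha+2b-4\eps=(1-\eps)^2$. Hence
\[
I\ge\tfrac12+(1-\eps)^2(\tfrac12-|x|)+bx^2\ge\tfrac12+bx^2.
\]
If $n\le-2$, the last term of $J$ is at least $-\frac\eps2(1+\frac83\xi)\ge-\eps(1+2\xi)$. So $J\ge-8|x|\ge-4\xi$, and
\[
(k-1)J\ge-4\eps\xi(1-2\xi)\ge-\eps/2>-I.
\]
If $n=-1$, then
\begin{align*}
-\frac J\xi&\le k+1+\eps^2-b(k+1)\xi+\eps\xi\frac{4-k}{1-\xi}\\
&\le4-2\xi+\eps\xi\Big(\frac3{1-\xi}-1-\eps\Big)\le4+\frac{\xi(4\xi-1)}{1-\xi},
\end{align*}
the last step because the preceding expression increases with $\eps$. Since $4\xi(1-2\xi)\le\frac12$ and $(1-2\xi)(4\xi-1)\le\frac18$, we conclude that
\[
(k-1)J\ge-\eps\big(\tfrac12+\tfrac14\xi^2\big)>-I.
\]
This completes the proof.\qed

\section{Proof of Lemma~\ref{edge}}
Fix $n\ne j$ and let $\sigma=1/(nj)\in[-1,\frac12]$. Note that $|1/n+1/j|\le1+\sigma$. In the difference of the two sides, add the terms indexed by $(n,j)$ and $(-n,-j)$. The result is $C_{nj}$ times
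\[
X(P_n-P_j)^2+2W(P_n-P_j)(Q_n-Q_j)+Y(Q_n-Q_j)^2,
\]
where
\begin{align*}
X&=1-\xi^2\big(2-(k^2-\tfrac12)\sigma\big),\qquad W=\xi(k-S/2)(1/n+1/j),\\
Y&=\xi^2\big(\tfrac74+4p^2+k^2\sigma\big)+\tfrac1{16}S^2(1-2\sigma).
\end{align*}
By \eqref{sign} it suffices to show that this binary form is nonnegative.

Put $Y_0=2+4p^2+(k^2-\frac12)\sigma$. From $2\xi\le S$ and $1\le k\le2-S$ we get
\[
X\ge\tfrac14S^2(Y_0+8p),\qquad Y\ge\xi^2Y_0,\qquad|W|\le\tfrac12\xi S(1+4p)(1+\sigma).
\]
At $\sigma=-1$, since $k\le1+p$, we have $Y_0\ge\frac32-2p+3p^2>0$. Hence $Y_0>0$ throughout, and we must show that
\[
\sqrt{Y_0(Y_0+8p)}\ge(1+4p)(1+\sigma).
\]
The left side is concave in $\sigma$ and the right side vanishes at $\sigma=-1$. So only $\sigma=\frac12$ needs checking. There $Y_0\ge\frac94+4p^2$, and
\[
Y_0(Y_0+8p)-\tfrac94(1+4p)^2\ge\tfrac{45}{16}-18p^2+32p^3+16p^4>0,
\]
because $18p^2-32p^3\le27/32$ for $p\ge0$.\qed

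\end{document}
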